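\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbf R}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\CPb}{\overline{\mathbf CP}{}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\title{\bf Immersed Spheres and Donaldson Invariants:\\
A Short Proof of the Structure Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Much of what is known about Donaldson invariants comes from the linear
relations that surfaces impose on them. Throughout, $X$ is a closed,
oriented, simply connected smooth 4-manifold with $b_+>1$, and $x$ is the
generator of $H_0(X)$. The invariant attached to $w\in H^2(X,\bZ)$ is a
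linear map
\[
D_w:\bA(X)={\rm Sym}^*\bigl(H_0(X)\oplus H_2(X)\bigr)\to\bR .
\]

\begin{defn}
We say that $X$ has \emph{$w$-finite type $r$} if $D_w$ vanishes on the ideal
generated by $(x^2-4)^r$. The case $r=1$ is called \emph{simple type}.
\end{defn}

For manifolds of simple type, Kronheimer and Mrowka \cite{KM} expressed the
invariants through finitely many basic classes, and Fintushel and Stern
\cite{FS1} reached the same result using spheres. Without the simple type
hypothesis the basic tool is the blowup formula \cite{FS2}, which describes a
sphere of square $-1$ by two power series $B(t)$ and $S(t)$. Embedded spheres
of lower square were studied by Wieczorek \cite{W1}. That $X$ always has
finite type was proved by Mu\~noz \cite{M}, Fr\o yshov \cite{Fr} and Wieczorek
\cite{W2}. The last of these proofs rests on the theorem below.

Put $Q=S/B$ and $q=Q^2$.\footnote{The introduction of \cite{W2} has $B/S$.
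This is a misprint, as the body of that paper uses $S/B$.} A prime denotes
$d/dt$, and $[\,\cdot\,]$ is the floor function. We write $\bA(\alpha^\perp)$
for the subalgebra generated by $x$ and the classes perpendicular to $\alpha$.

\begin{theorem}[Wieczorek \cite{W2}]\label{main}
Suppose that $\alpha\in H_2(X,\bZ)$ is represented by an immersed sphere with
$p$ positive double points and any number of negative ones, and that
$w\cdot\alpha$ is odd. Let $a=\alpha\cdot\alpha$, fix $0\le s\le p$, and put
\[
r=\left[\frac{p+1-s}{2}\right],\qquad
k=s-\left[\frac{a+1}{2}\right]-1,\qquad
k_0=\begin{cases}k&\text{for $a$ even,}\\ k+1&\text{for $a$ odd.}\end{cases}
\]
There are polynomials $c_i,d_i\in\bQ[x,\alpha]$, of degrees $2i$ and $2i+1$ in
$\alpha$ and depending only on $a$ and $s$, such that for all
$z\in\bA(\alpha^\perp)$
\begin{align*}
D_w\bigl((x^2-4)^r\cosh(t\alpha)\,z\bigr)
&=D_w\Bigl(B^{-a}\,\frac{(x^2-4)^r z}{(2-xq)^s}\sum_{i=0}^{k}c_i\,q^iQ'\Bigr),\\
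D_w\bigl((x^2-4)^r\sinh(t\alpha)\,z\bigr)
&=D_w\Bigl(B^{-a}\,\frac{(x^2-4)^r z}{(2-xq)^s}\sum_{i=0}^{k_0}d_i\,q^iQ\Bigr).
\end{align*}
Empty sums are zero.
\end{theorem}

The proof in \cite{W2} has two parts. Embedded spheres are treated by gluing
instantons along a lens space, where the flat limits are reducible, and the
details are referred to \cite{W1}. Double points are then added by an
induction with three kinds of step, each requiring a cancellation of top
terms. We replace both parts.

For an embedded sphere of square $-n$ we cut along the connected sum of the
lens space with a 3-manifold $Y$ carrying an admissible bundle, so that there
are no reducible flat connections. By Floer's exact triangle, the instanton
homology of this sum has at most $n$ times the dimension of that of $Y$. The
sphere $e_1+\dots+e_n$ in an $n$-fold blowup already attains this bound, so
the relations that hold for it hold for every sphere of square $-n$. For an
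immersed sphere we blow up all the double points at once. Two polynomial
identities and one comparison of degrees then finish the proof. From gauge
theory we quote only the blowup formula, the composition law for instanton
homology, and the exact triangle. No result of \cite{W1} or \cite{W2} is used.

Several ideas are borrowed. Blowing up double points goes back to \cite{FS1},
and the two double angle formulas are applied to them in \cite{W2}. Our test
classes on $e_1+\dots+e_n$ are also those of \cite{W2}, where they compute the
coefficients of a relation already known to exist. Blowing up to obtain an odd
surface of square zero is a device of \cite{KM,M}. The bound from the exact
triangle is the usual L-space induction \cite{OS,Sc}, and Fr\o yshov
\cite{Fr} applied the triangle to finite type in a different way. To our
knowledge, the new points are the dimension count that proves the existence
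of the relations, and the removal of the induction on $p$.

\section{The structure equation of an embedded sphere}

We first recall the blowup formula and fix notation. The structure equation is
stated at the end of this section and proved in the Appendix.

Let $\wp$ be the Weierstrass function with $g_2=4(x^2/3-1)$ and
$g_3=(8x^3-36x)/27$. Let $\sigma$ be its sigma function, and $\sigma_3$ the
sigma function belonging to the root $-x/3$. Put
\[
B=\exp(-t^2x/6)\,\sigma_3(t),\qquad S=\exp(-t^2x/6)\,\sigma(t).
\]
Both lie in $\bQ[x][[t]]$. The series $B=1+\cdots$ is even in $t$, and
$S=t+\cdots$ is odd. Let $e$ denote the exceptional class of $X\#\CPb$, and
also its Poincar\'e dual. Fintushel and Stern \cite{FS2} proved that for
$z\in\bA(X)$
\begin{equation}\label{blowup}
D_{w+me}\bigl(\exp(te)\,z\bigr)=
\begin{cases}\pm D_w(Bz)&\text{for $m$ even,}\\
\pm D_w(Sz)&\text{for $m$ odd,}\end{cases}
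\end{equation}
with a sign depending only on $m$.

Let $\Lambda=\bR[x]$. Define $f_1,f_2,\ldots\in\Lambda[[t]]$ by
\[
f_{2i+1}=q^iQ=t^{2i+1}+\cdots,\qquad f_{2i+2}=q^iQ'=t^{2i}+\cdots
\qquad(i\ge0).
\]
Each power of $t$ is the initial term of exactly one $f_j$. So if $M$ is any
$\Lambda$-module, every $G\in M[[t]]$ has a unique expansion
$G=\sum_{j\ge1}m_jf_j$ with $m_j\in M$.

\begin{defn}
The \emph{degree} of $G$ is $\deg G=\sup\{j: m_j\ne0\}$. It may be infinite,
and $\deg0=-\infty$.
\end{defn}

Given $w$ and a class $\alpha$ with $w\cdot\alpha$ odd, put
\begin{gather*}
M_\alpha=\Lambda[\alpha]\big/\{c: D_w(cz)=0\text{ for all }
z\in\bA(\alpha^\perp)\},\\
F_\alpha=B^{\alpha\cdot\alpha}\exp(t\alpha)\in M_\alpha[[t]].
\end{gather*}
Since $x\in\bA(\alpha^\perp)$, the quotient $M_\alpha$ is a $\Lambda$-module.

\begin{theorem}\label{embedded}
If $\beta$ is represented by an embedded sphere with $\beta\cdot\beta=-n<0$,
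and $w\cdot\beta$ is odd, then $\deg F_\beta\le n$.
\end{theorem}

For $n=1$ this says that $\exp(t\beta)=\beta S$ in $M_\beta[[t]]$. For $n=2$ it
says that $\exp(t\beta)=B^2Q'+\beta BS$.

\section{Three auxiliary lemmas}

Put
\[
u=1-q^2,\qquad y=1-xq+q^2 .
\]

\begin{lemma}\label{double}
We have $(Q')^2=y$, $\ S(2t)=2B^4QQ'$ and $B(2t)=B^4u$.
\end{lemma}

\begin{proof}
All coefficients are polynomials in $x$, so we may take $x$ to be a complex
number other than $\pm2$. Let $P=\wp+x/3$. Then $\sigma_3^2=P\sigma^2$, so
$P=1/q$. The differential equation of $\wp$ reads $(P')^2=4P(P^2-xP+1)$, which
is the first identity. The classical duplication formulas
$\sigma(2t)=-\wp'\sigma^4$ and $\wp(2t)=\frac14(\wp''/\wp')^2-2\wp$
\cite[Ch.~XX]{WW} give
\[
S(2t)=-P'S^4=2B^4QQ',\qquad P(2t)=\bigl((P^2-1)/P'\bigr)^2 .
\]
The last equation says that $Q(2t)=2QQ'/u$, the sign being fixed by
$Q=t+\cdots$. Finally, $B(2t)=S(2t)/Q(2t)$.
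\end{proof}

\begin{lemma}\label{degree}
Let $G\in M[[t]]$.
\begin{enumerate}
\item[\rm(a)] $\deg(q^mG)=\deg G+2m$. In particular, if one side is less than
$+\infty$, so is the other.
\item[\rm(b)] If $g\in\Lambda[q]$ has degree $d$ in $q$, then
$\deg(gG)\le\deg G+2d$. Equality holds if $\deg G<\infty$ and the leading
coefficient of $g$ is $\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from $qf_j=f_{j+2}$.
\end{proof}

\begin{lemma}\label{resolve}
Let $\alpha$, $w$, $p$ and $a$ be as in Theorem \ref{main}. If $i,j\ge0$ and
$i+2j\ge p$, then
\[
\deg\bigl(u^iy^jF_\alpha\bigr)\le 4i+6j-a .
\]
\end{lemma}

\begin{proof}
A local kink adds a positive double point without changing the homology class.
So we may assume that there are exactly $i+2j$ positive double points. Blow up
all the double points, together with $2m$ regular points of the sphere. A
negative double point contributes nothing to the class of the proper
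transform. With the exceptional classes suitably oriented, the proper
transform is therefore an embedded sphere in the class
\[
\beta=\alpha+2(e_1+\dots+e_{i+2j})+(e'_1+\dots+e'_{2m}).
\]
Choose $m$ so large that $n=-\beta\cdot\beta=4i+8j+2m-a$ is positive. The class
\[
\hat w=w+(e_1+\dots+e_{2j})+(e'_1+\dots+e'_{2m})
\]
is odd on $\beta$, and we use it to form $M_\beta$.

Define a $\Lambda$-linear map $\pi:\Lambda[\beta]\to\Lambda[\alpha]$ by
comparing powers of $t$ in
\[
\pi(\exp(t\beta))=B(2t)^i\,S(2t)^{2j}\,S^{2m}\exp(t\alpha).
\]
By \eqref{blowup}, $D_{\hat w}(cz)=\pm D_w(\pi(c)z)$ for all
$c\in\Lambda[\beta]$ and $z\in\bA(\alpha^\perp)\subset\bA(\beta^\perp)$. Hence
$\pi$ induces a $\Lambda$-linear map $M_\beta\to M_\alpha$. By Lemma
\ref{double} this map sends $F_\beta$ to $4^jq^{j+m}u^iy^jF_\alpha$. That
series thus has degree at most $n$, by Theorem \ref{embedded}. Lemma
\ref{degree}(a) gives $\deg(u^iy^jF_\alpha)\le n-2j-2m=4i+6j-a$.
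\end{proof}

\section{The structure equations of an immersed sphere}

\begin{proof}[Proof of Theorem \ref{main}]
Put $G=(x^2-4)^r(2-xq)^sF_\alpha$. We shall see that the theorem amounts to the
inequality $\deg G\le 2s-a$.

\medskip\noindent{\bf Step 1.} \emph{We have $\deg G<\infty$.} Multiplying out
shows that
\[
2-xq=u+y,\qquad q^2(x^2-4)=u^2-(1+xq+q^2)\,y .
\]
Therefore
\[
q^{2r}G=\bigl(u^2-(1+xq+q^2)y\bigr)^r(u+y)^sF_\alpha .
\]
This is a $\Lambda[q]$-linear combination of series $u^iy^jF_\alpha$ with
$i+2j\ge2r+s\ge p$. By Lemmas \ref{resolve} and \ref{degree},
$\deg(q^{2r}G)<\infty$, and so $\deg G<\infty$.

\medskip\noindent{\bf Step 2.} \emph{We have $\deg G\le2s-a$.} As a polynomial
in $q$, the factor $u^p$ has degree $2p$ and leading coefficient $\pm1$. So
Step 1, Lemma \ref{degree}(b) and Lemma \ref{resolve} give
\[
\deg G+4p=\deg(u^pG)\le 2s+\deg(u^pF_\alpha)\le2s+4p-a .
\]

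\medskip\noindent{\bf Step 3.} \emph{The equations.} The series $B$, $q$ and
$Q'$ are even in $t$, and $Q$ is odd. So in $\bQ[x,\alpha][[t]]$ there are
unique expansions
\begin{equation}\label{expand}
\begin{split}
(2-xq)^sB^a\cosh(t\alpha)&=\sum_{i\ge0}c_i\,q^iQ',\\
(2-xq)^sB^a\sinh(t\alpha)&=\sum_{i\ge0}d_i\,q^iQ .
\end{split}
\end{equation}
The coefficient of $t^m$ in $(2-xq)^sB^a\exp(t\alpha)$ has degree exactly $m$
in $\alpha$. Solving recursively, we see that $c_i$ has degree $2i$ and $d_i$
has degree $2i+1$.

By Step 2, $(x^2-4)^rc_i$ vanishes in $M_\alpha$ when $2i+2>2s-a$, that is,
when $i>k$. Likewise $(x^2-4)^rd_i$ vanishes when $2i+1>2s-a$, that is, when
$i>k_0$. Now multiply \eqref{expand} by $(x^2-4)^rz$, divide by the unit
$(2-xq)^sB^a$ of $\Lambda[[t]]$, and apply $D_w$.
\end{proof}

For completeness we derive the application to finite type.

\begin{theorem}\label{finite}
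In the situation of Theorem \ref{main} let $a\ge0$. Then
$D_w((x^2-4)^rz)=0$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $z\in\bA(\alpha^\perp)$ and $r=\max\bigl(0,[(2p+2-a)/4]\bigr)$;
\item[\rm(b)] $z\in\bA(X)$ and $r=\max\bigl(0,[(2p+3-a)/4]\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove (a) for all $a\ge-1$. Take $s=\min(p,[(a+1)/2])$ in Theorem
\ref{main}. Then $r$ has the stated value and $k<0$. The constant term of the
first equation is the claim.

For (b), blow up a regular point and apply (a) to $\alpha+e$, which has square
$a-1$. Let $\gamma\in H_2(X)$ and $b=\gamma\cdot\alpha$. Then $\gamma+be$ is
perpendicular to $\alpha+e$, so we may take for $z$ any coefficient of
$x^m\exp(t(\gamma+be))/B(bt)$. By \eqref{blowup} this gives
$D_w((x^2-4)^rx^m\exp(t\gamma))=0$. The elements $x^m\gamma^i$ span $\bA(X)$.
\end{proof}

\begin{note}
Part (a) is the last theorem of \cite[\S4]{W2}, where the perpendicular factor
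$z$ is suppressed. For even $a$ the exponents in (a) and (b) agree. For odd $a$
the exponent in (b) can exceed by one the order of finite type announced in
\cite{W2}, and we do not claim that smaller order for unrestricted $z$.
\end{note}

\appendix
\section{Appendix: Proof of Theorem \ref{embedded}}

\subsection{Review of instanton homology}

Let $Y$ be a closed connected oriented 3-manifold with a complex line bundle
$w$. The pair is \emph{admissible} if $w$ has odd degree on some closed
oriented surface. We then write $I(Y,w)$ for Floer's instanton homology with
real coefficients, defined using $U(2)$-bundles with determinant $w$ and gauge
transformations of determinant one. It is finite dimensional, and up to
isomorphism it depends on $w$ only modulo 2. We use three standard facts.

\medskip\noindent{\bf Composition law} (\cite{BD,D}; see also \cite[\S2]{BS}).
A connected cobordism $(W,w)$ between admissible pairs induces maps
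$I_w(W;z)$, linear in $z\in\bA(W)$. One end may be empty, with
$I(\emptyset)=\bR$. A product with $z=1$ induces the identity, and
\begin{equation}\label{compose}
I_w(W_2;z_2)\,I_w(W_1;z_1)=\pm I_w(W_1\cup W_2;z_1z_2),
\end{equation}
with a sign independent of $z_1$ and $z_2$. If $W_1\cup W_2$ is a closed
manifold $X$, the right side is $D_w(z_1z_2)$ up to a nonzero normalizing
constant. In particular $x$ acts on $I(Y,w)$, and all these maps are
$\Lambda$-linear.

\medskip\noindent{\bf Blowup formula.} Formula \eqref{blowup} holds with
$I_w(W;\cdot)$ in place of $D_w$. The proof in \cite{FS2} is local and does not
involve the ends of $W$. This is observed in \cite[\S5.1]{BS}, where it is
applied to framed instanton homology. Note \ref{less} shows that on cobordisms
only the initial terms of the formula are needed.

\medskip\noindent{\bf Exact triangle} (Floer; see \cite{BD} and
\cite[Theorem~2.1]{Sc}). Let $K\subset Y$ be a framed knot with meridian $\mu$,
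and let $Y_0$ and $Y_1$ be its $0$- and $1$-surgeries. Let $\lambda$ be a closed
1-manifold disjoint from $K$. Name bundles by their dual 1-manifolds. If the
three pairs are admissible, there is an exact sequence
\[
\cdots\to I(Y,\lambda)\to I(Y_0,\lambda+\mu)\to I(Y_1,\lambda)\to
I(Y,\lambda)\to\cdots .
\]

\subsection{The lens space summand}

Fix an admissible pair $(Y,w)$ and put $H=I(Y,w)$. For $n\ge1$ let $N_n$ be the
disc bundle over $S^2$ with Euler number $-n$, and let $L_n=\partial N_n$.

\begin{lemma}\label{rank}
If $w'$ is a line bundle on $Y\#L_n$ that agrees with $w$ on the first summand,
then $\dim I(Y\#L_n,w')\le n\dim H$.
\end{lemma}

\begin{proof}
For $n=1$ we have $L_1=S^3$. To pass from $n$ to $n+1$, let $K$ be an unknot
with framing $-n-1$ in a small ball of $Y$. Then $Y_0=Y\#L_{n+1}$ and
$Y_1=Y\#L_n$. Let $\lambda_0$ be dual to $w$ and disjoint from the ball. Since
$\mu$ generates $H_1(L_{n+1})$, any given $w'$ on $Y_0$ is dual modulo 2 to
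$\lambda+\mu$, where $\lambda$ is either $\lambda_0$ or $\lambda_0+\mu$. All
three pairs are admissible, because a surface on which $w$ is odd can be moved
off the ball. Exactness and induction give
$\dim I(Y_0,w')\le\dim H+n\dim H$.
\end{proof}

Let $W$ be the boundary connected sum of $[0,1]\times Y$ and $N_n$, formed along
$\{1\}\times Y$. It is a cobordism from $Y$ to $Y\#L_n$. Let $\beta$ be the zero
section of $N_n$. Since $W\simeq Y\vee S^2$, an extension of $w$ over $W$ is
determined by its degree on $\beta$. Fix an extension of odd degree, and expand
\begin{equation}\label{gl}
B^{-n}\exp(t\beta)=\sum_{l\ge1}h_l\,f_l,\qquad h_l\in\Lambda[\beta].
\end{equation}

\begin{prop}\label{local}
$I_w(W;h_l)=0$ for all $l>n$.
\end{prop}

\begin{proof}
In $Z=([0,1]\times Y)\#n\CPb$, tube the exceptional spheres together into a
sphere of square $-n$, and join it to $\{0\}\times Y$ by an arc. A neighborhood
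of the union of $\{0\}\times Y$, the arc and the sphere is a copy of $W$. Thus
\[
Z=W\cup C,\qquad \beta=e_1+\dots+e_n,
\]
where $C$ is a cobordism from $Y\#L_n$ to $Y$.

Let $1\le j\le n$, and let $d$ be the largest odd number with $d\le j$. Since
$d$ and $w\cdot\beta$ are both odd, we can choose integers $m_1,\dots,m_n$ with
sum $-w\cdot\beta$, of which the first $d$ are odd and the others even. The
bundle $w_j=w|_Y+\sum m_\nu e_\nu$ on $Z$ then restricts to $w$ on $W$. Put
$z_j=1$ for odd $j$ and $z_j=e_1-e_n$ for even $j$. The class $e_1-e_n$ is
perpendicular to $\beta$, so it is represented in $C$. We obtain maps
\[
T_j=I_{w_j}(C;z_j):I(Y\#L_n,w)\to H .
\]

By \eqref{compose}, $T_j\,I_w(W;\exp(t\beta))=\pm I_{w_j}(Z;z_j\exp(t\beta))$,
and we evaluate this with the blowup formula. The classes $e_1,\dots,e_d$
contribute factors $S$ and the others contribute factors $B$. An extra $e_\nu$
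differentiates the $\nu$th factor. For odd $j$ we have $d=j$, and the result is
\[
\pm S^dB^{n-d}=\pm B^nQ^j=\pm B^nf_j .
\]
For even $j$ we have $d=j-1<n$, and the result is
\[
\pm(S'B-SB')\,S^{d-1}B^{n-d-1}=\pm B^nQ^{j-2}Q'=\pm B^nf_j .
\]
These are identities in ${\rm End}(H)[[t]]$. Dividing by $B^n$ and comparing
the coefficients of $f_l$, we get
\begin{equation}\label{dual}
T_j\,I_w(W;h_l)=\pm\delta_{jl}\,{\rm id}_H\qquad(1\le j\le n,\ l\ge1).
\end{equation}
The cases $l\le n$ of \eqref{dual} show that
$T=(T_1,\dots,T_n):I(Y\#L_n,w)\to H^n$ is surjective. By Lemma \ref{rank}, $T$
is therefore injective. For $l>n$, \eqref{dual} says that $T\,I_w(W;h_l)=0$.
Hence $I_w(W;h_l)=0$.
\end{proof}

\subsection{End of the proof}

Let $X$, $\beta$ and $w$ be as in Theorem \ref{embedded}, and fix $l>n$. We
must show that the coefficient $h_l$ of \eqref{gl} vanishes in $M_\beta$.

Since $b_+>0$ and $\beta\cdot\beta<0$, there is an integral class $\xi$
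perpendicular to $\beta$ with $\xi\cdot\xi>0$. After doubling $\xi$ we may
assume that $w\cdot\xi$ is even and that $d=\xi\cdot\xi\ge4$. Blow up $d$
points away from the sphere to obtain $\hat X$, and put
\[
\Sigma=\xi+e_1+\dots+e_d,\qquad \hat w=w+e_1 .
\]
Then $\Sigma\cdot\Sigma=\Sigma\cdot\beta=0$, and $\hat w\cdot\Sigma$ is odd.
Represent $\Sigma$ by a connected surface, and remove its intersections with
the sphere by adding tubes. It has a neighborhood $X_1=\Sigma\times D^2$, whose
boundary $Y=\Sigma\times S^1$ is admissible for $\hat w$. Joining $Y$ to the
sphere by an arc gives a decomposition
\[
\hat X=X_1\cup_Y W\cup_{Y\#L_n}X_2 .
\]
Again by adding tubes, every class perpendicular to both $\beta$ and $\Sigma$
is represented in $X_2$. So \eqref{compose} and Proposition \ref{local} give
\begin{equation}\label{closed}
D_{\hat w}(h_l\hat z)=0
\end{equation}
whenever $\hat z$ is a polynomial in $x$ and such classes.

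It remains to remove the condition involving $\Sigma$. Let $\gamma\in H_2(X)$
be perpendicular to $\beta$, and put $b=\gamma\cdot\xi$. The classes $e_1-e_2$
and $\gamma+be_3$ are perpendicular to $\beta$ and $\Sigma$. So \eqref{closed}
applies to every coefficient of
\[
\hat z=x^m(e_1-e_2)\exp\bigl(t(\gamma+be_3)\bigr)/B(bt).
\]
In the blowup formula, $e_1-e_2$ contributes $S'(0)B(0)-S(0)B'(0)=1$, and
$\exp(tbe_3)$ contributes $B(bt)$. Thus \eqref{closed} becomes
$D_w(h_l\,x^m\exp(t\gamma))=0$. The elements $x^m\gamma^i$ span
$\bA(\beta^\perp)$, so $h_l=0$ in $M_\beta$. This proves Theorem
\ref{embedded}. \qed

\begin{note}\label{less}
Write $B=\sum B_it^i/i!$ and $S=\sum S_it^i/i!$. On cobordisms it is enough to
know the classical cases $B_0=1$, $S_0=0$ and $S_1=1$ of the blowup formula
(compare \cite[Lemma~2.3]{FS2}). To see this, adjoin the remaining $B_i$ and
$S_i$ to $\Lambda$ as indeterminates. Let a factor $B_i$, respectively $S_i$,
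mean that we blow up once more and insert $e^i$, using the bundle $w$,
respectively $w+e$. The blowup formula then holds by definition. The proof of
Proposition \ref{local} is unchanged, since it uses only $B=1+O(t)$ and
$S=t+O(t^2)$. The indeterminates are replaced by their values in $\bQ[x]$ only
in \eqref{closed}, on a closed simply connected manifold, where \cite{FS2}
applies as stated.
\end{note}

\end{document}
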